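# Identity Testing for Attention Circuits at Every Sequence Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study identity testing for circuits with softmax attention when the sequence length is not fixed. The circuits may have any depth, and may use any activation defined by a polynomial differential equation. Let $\sigma$ be the total size of the nonlinear gates. We prove that a bidirectional circuit that vanishes on all real inputs of a single length $n\ge150\sigma$ vanishes at every length, and that this bound is optimal up to the constant. For causal circuits of depth $D$ with nondegenerate heads, length $35\sigma D$ suffices. Both results are unconditional. For circuits built from arithmetic, division, exponentiation and attention, they yield a randomized polynomial-time test that decides identities for all lengths at once. The test is unconditionally sound, and is perfectly complete under Schanuel's conjecture.

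## 1 Introduction

Polynomial identity testing asks whether an arithmetic circuit computes zero. Evaluation at a random point solves it, and optimizing compilers for neural networks use this test to validate program transformations. To handle softmax, Li and Wu [LW26] introduced circuits with at most one exponentiation gate on each path, together with a test over finite fields. Malavolta and Rosen [MR26] improved the soundness by choosing a random prime. Driscoll et al. [DDW+26] built an equivalence checker for GPU kernels on a related decision procedure.

These results leave two gaps. First, a network with two attention layers already has nested exponentials. Second, they concern a fixed tensor shape, whereas a transformer is one program that runs on sequences of every length. An identity can hold on short inputs and fail on long ones, so it is not clear that equivalence at all lengths is even decidable.

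The second question is the exact form of *length generalization*: when does agreement on short inputs force agreement on all inputs? Over a finite vocabulary, Yang et al. [YBZ+26] showed that no computable bound exists in one finite-precision model of transformers, and that the bound is exponential in another. Compilers need the version in which tokens are arbitrary real vectors and arithmetic is exact.

**Our Contribution.** We answer the question in this setting.

- We prove a tight linear cutoff for bidirectional attention.
- We prove a polynomial cutoff for nondegenerate causal attention.
- We give a randomized polynomial-time identity test for all lengths, with no restriction on depth, degree or number of terms.

### 1.1 Main Results

An *attention circuit* applies arithmetic and activations at each position, and mixes positions through attention heads (see Section 3). The activations include division, $\exp$, $\log$, square root, $\sin$ and $\operatorname{erf}$. The model thus covers softmax, layer normalization, SiLU and GELU. Positional encodings can be supplied as inputs.

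The *nonlinear size* $\sigma$ counts activations and head coordinates; additions and multiplications are free. A transformer with $D$ layers of width $w$ has $\sigma=O(Dw)$. Two networks are compared by taking their difference. All circuits are assumed to be defined on every real input.

**Theorem 1 (Bidirectional cutoff).** *If a bidirectional attention circuit vanishes on all inputs of some length $n\ge150\sigma$, then it vanishes on all inputs of every length. For every even $\sigma$, some circuit vanishes at all lengths up to $\sigma/2$ and at no larger length.*

A causal head is *nondegenerate* if its score is not the sum of a query term and a key term. This holds for standard transformers whose weights are variables, and hence for almost all choices of their weights.

**Theorem 2 (Causal cutoff).** *Consider a causal attention circuit of depth $D$ whose heads are nondegenerate. If its output at some position $n\ge35\sigma D$ is identically zero, then so is its output at every position.*

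**Theorem 3 (Identity testing).** *Consider circuits as in Theorem 1 or 2 with integer constants and with activations $e^z$ and $1/z$. There is a randomized polynomial-time algorithm such that:*

- *(Completeness). Assuming Schanuel's conjecture, it always accepts a circuit that vanishes at every length.*
- *(Soundness). Unconditionally, it rejects every other circuit with probability at least $2/3$.*

A proof of Schanuel's conjecture was announced by OpenAI in December 2026 (see [Law26, Remark 1]). We keep it as an explicit hypothesis.

### 1.2 Technical Overview

**Generic kernels.** A head multiplies a vector $v$ by an $n\times n$ matrix $A$ of exponentials. If $A$ were generic, the entries of $Av$ would be fresh variables, subject only to linearity in $v$ and the identity $u^\top(Av)=(A^\top u)^\top v$. Neither rule depends on $n$.

**Counting relations.** The actual matrices are far from generic, since their entries are functions of only $O(n)$ real numbers. However, Ax's theorem makes these entries almost algebraically independent, and the activations can impose only $O(\sigma n)$ further relations. When $n\gg\sigma$, some entry is unaffected by these relations. Symmetry among positions then shows that the two rules are the only ones.

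**Changing the length.** We express every gate as a function of finitely many free quantities, by a formula that is valid at length $n$ and at a multiple of $n$. An identity at length $n$ forces all derivatives of this formula to vanish, so it persists at the larger length.

**Remark (Related results).** Ahuja and Mansouri [AM24] proved length generalization with real tokens for structured shallow architectures. Marcotte and Bruna [MB26] used Ax's theorem to study interpolation by self-attention. The Lie derivative argument in Section 4 comes from [Ax71]. Treating matrix-vector products as fresh up to transposition resembles Gaussian conditioning [Bol14]. Section 6 combines Richardson's use of lattice reduction in zero testing [Ric97] with modular evaluation in the spirit of Gonnet [Gon84].

**Organization of the Paper.** Sections 2 and 3 give the background and the model. Section 4 proves the main lemma on kernels, Section 5 the cutoffs, and Section 6 the correctness of the algorithm.

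### 1.3 Discussion and Open Problems

We do not know whether Theorem 2 holds with degenerate heads, which compute prefix averages. Non-analytic gates such as ReLU are outside the model. The cutoffs allow square roots, but the algorithm does not. Finally, the algorithm reads the circuit rather than querying it. It neither needs nor settles the finite-field Descartes conjecture of [LW26].

## 2 Preliminaries

### 2.1 Differential Algebra

Throughout, $F$ is the fraction field of the real-analytic functions on a Euclidean space. We fix a set $\Delta$ of partial derivatives, and let $C\subseteq F$ be the field that they annihilate.

Let $\Omega_{F/C}$ be the $F$-vector space of Kähler differentials. Elements of $F$ are algebraically independent over an intermediate field $L$ if and only if their differentials are linearly independent modulo the span of $dL$. Each $\partial\in\Delta$ pairs with forms by $f\,dg\mapsto f\,\partial g$. It also acts on forms by the Lie derivative $\mathcal L_\partial(f\,dg)=\partial f\,dg+f\,d(\partial g)$. A subspace is *stable* if every $\mathcal L_\partial$ preserves it.

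For analytic $a$, put
$$\omega(a)=d(e^a)/e^a-da .$$
This form is additive in $a$ and is zero for $a\in C$. It is killed by each $\mathcal L_\partial$ and pairs to zero with each $\partial$.

An *activation of order $b$* is a tuple $\varphi=(\varphi_1,\dots,\varphi_b)$ of analytic functions on an open subset of $\mathbb R$ with $\varphi_u'=P_u(z,\varphi)$ for real polynomials $P_u$. Examples are $e^z$, $1/z$, $(\log z,1/z)$, $(\sqrt z,1/\sqrt z)$ and $(\operatorname{erf}z,e^{-z^2})$. Applying $\varphi$ to $a$ gives the *activation forms*
$$\nu_u=d\varphi_u(a)-P_u(a,\varphi(a))\,da .$$
They pair to zero with each $\partial$. Their span is stable, because $\mathcal L_\partial\nu_u=\partial a\sum_w(\partial P_u/\partial\varphi_w)\nu_w$.

### 2.2 Transcendental Number Theory

**Theorem 4 ([Ax71, Theorem 3]).** *If analytic $a_1,\dots,a_r\in F$ are $\mathbb Q$-linearly independent modulo $C$, then*
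$$\operatorname{trdeg}_C C(a_1,\dots,a_r,e^{a_1},\dots,e^{a_r})\ge r+\operatorname{rank}(\partial a_i)_{\partial\in\Delta,\,i\le r}.$$

*Schanuel's conjecture* asserts that $\operatorname{trdeg}_{\mathbb Q}\mathbb Q(b_1,\dots,b_r,e^{b_1},\dots,e^{b_r})\ge r$ for all $\mathbb Q$-linearly independent complex numbers $b_i$.

### 2.3 Lattice Reduction

Given a lattice of rank $j$ in $\mathbb Z^j$, the LLL algorithm [LLL82] finds a basis in polynomial time with the following property. Every lattice vector $\lambda$ lies in the span of the basis vectors of length at most $2^{(j-1)/2}\|\lambda\|_2$.

## 3 Circuit Model

### 3.1 Definition of the Circuit Model

An *attention circuit* is a directed acyclic graph. On an input $x(1),\dots,x(n)\in\mathbb R^d$, each gate $g$ holds a vector $(g(1),\dots,g(n))$. The gates are:

1. the $d$ token inputs;
2. real constants and weight variables, which take the same value at every position;
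3. additions, multiplications and activations, applied at each position;
4. heads of width $r$, which read three $r$-tuples of gates $q,k,v$ and output the $r$-tuple
$$y(i)=\frac1{|J_i|}\sum_{j\in J_i}e^{\langle q(i),k(j)\rangle}v(j).$$

In a *bidirectional* circuit $J_i=[n]$, and in a *causal* circuit $J_i=[i]$. Softmax attention is the quotient of two such outputs, the second with $v=1$.

We assume that the argument of each activation lies in its domain for all weights, lengths and inputs. Every $g(i)$ is then analytic. We also assume that there is at least one head.

The nonlinear size $\sigma$ is the sum of the orders of the activations and the widths of the heads. The *depth* of a gate is the largest number of heads on a path ending at it, and $D$ is the largest depth. A causal head is *nondegenerate* if $\langle q(i)-q(1),k(j)-k(1)\rangle\ne0$ for some weights, input and positions $i,j$.

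### 3.2 Centering the Heads

To prove the cutoffs, we fix the weights to real values. In the causal case we also fix $x(1)$.

Write $q=\tilde q+\bar q$ and $k=\tilde k+\bar k$. The bar denotes the mean over all positions in the bidirectional case, and the value at position $1$ in the causal case. Then
$$\langle q(i),k(j)\rangle=B_{ij}+\langle\tilde q(i),\bar k\rangle+\langle\bar q,k(j)\rangle,\qquad B_{ij}=\langle\tilde q(i),\tilde k(j)\rangle .$$
So, at the cost of two exponential activations, each head can be replaced by scalar *kernel gates*
$$y(i)=\frac1{|J_i|}\sum_{j\in J_i}e^{B_{ij}}v(j),$$
with *kernel* $B$ and *value* $v$. A mean is a kernel gate with $B=0$.

Put $m=3\sigma$. After this replacement, each of the following is at most $m$:

- the number of kernel gates, including means;
- the total order of the activations;
- the number of centered gates $\tilde q,\tilde k$;
- the number of distinct nonzero kernels and transposed kernels.

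## 4 Separating the Entries of a Kernel

Both cutoffs rest on one lemma. Its *slots* will be the entries of a kernel matrix.

**Lemma 5.** *Let $C\subseteq L\subseteq F$ be a field with $\operatorname{trdeg}_CL\le h$, and let $\mathcal N\subseteq\Omega_{F/C}$ be stable of dimension at most $h$. Let $Z$ be a finite set of analytic elements of $L$.*

*Let $\Gamma\cong\mathbb Z^r$. For each slot $p$ in a finite set $P$, let $\gamma\mapsto\gamma_p$ be an additive map from $\Gamma$ to the analytic elements of $L$. Assume that*
$$\sum_{p}\gamma^{(p)}_p\in C+\operatorname{span}_{\mathbb Q}Z\quad\text{only if all }\gamma^{(p)}\in\Gamma\text{ are zero.}\tag{1}$$
*For $\beta$ in a finite subset of $\Gamma\setminus\{0\}$, let $M_{p,\beta}$ be linear forms over $L$ in a vector $\alpha$ of at most $h$ unknowns.*

*Then all but at most $5h$ slots $p$ have the following property. Every solution $\alpha$ over $F$ of*
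$$\sum_{p',\beta}M_{p',\beta}(\alpha)\,e^{\beta_{p'}}\,\omega(\beta_{p'})\in\mathcal N+\operatorname{span}\omega(Z)\tag{2}$$
*satisfies $M_{p,\beta}(\alpha)=0$ for all $\beta$.*

*Proof.* We may assume that $Z$ is $\mathbb Q$-linearly independent modulo $C$. Below, $\gamma$ ranges over a basis of $\Gamma$, and $\beta[\gamma]$ denotes a coordinate of $\beta$.

Let $W=\mathcal N+\operatorname{span}dL+\operatorname{span}\omega(Z)$, so that $\dim W\le2h+|Z|$. By (1) and Theorem 4, the forms $d(e^{\gamma_p})$ together with $W$ span a space of dimension at least $r|P|+|Z|$. Hence
$$R=\Big\{\lambda:\sum_{p,\gamma}\lambda_{p,\gamma}\,d(e^{\gamma_p})/e^{\gamma_p}\in W\Big\}$$
has dimension at most $2h$. It contains
$$\Lambda=\Big\{\lambda:\sum_{p,\gamma}\lambda_{p,\gamma}\,\omega(\gamma_p)\in\mathcal N+\operatorname{span}\omega(Z)\Big\}.$$

Taking Lie derivatives shows that $\Lambda$ is closed under each $\partial\in\Delta$. Its reduced echelon basis therefore has entries in $C$. So $\Lambda$ is defined by equations that express every coordinate as a $C$-linear combination of at most $2h$ pivot coordinates.

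Condition (2) says that $\lambda(\alpha)\in\Lambda$, where
$$\lambda_{p,\gamma}(\alpha)=\sum_\beta\beta[\gamma]\,M_{p,\beta}(\alpha)\,e^{\beta_p}.$$
This is a linear system in $\alpha$, and at most $h$ of its equations imply the rest. Let $S$ consist of the slots of these equations and of the pivots, so that $|S|\le3h$. The solution space has a basis over the field $L_1=L(e^{\gamma_p}:p\in S)$.

Call $p\notin S$ *fresh* if the $r$ elements $e^{\gamma_p}$ are algebraically independent over $L_1$. If $p$ is not fresh, then $R$ contains a vector that is supported on $S\cup\{p\}$ and is nonzero at $p$. Such vectors for different $p$ are linearly independent. So at most $2h$ slots outside $S$ are not fresh.

Let $p$ be fresh, and let $\alpha$ be a solution over $L_1$. The equations of $\Lambda$ give $\lambda_{p,\gamma}(\alpha)\in L_1$. The $e^{\beta_p}$ are distinct nonconstant Laurent monomials in independent variables, so $\beta[\gamma]M_{p,\beta}(\alpha)=0$ for all $\beta$ and $\gamma$. As $\beta\ne0$, we get $M_{p,\beta}(\alpha)=0$. By linearity, this holds for every solution. ∎

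## 5 Cutoffs for the Sequence Length

### 5.1 Bidirectional Kernels

Fix $n\ge50m=150\sigma$. Let $F$ be the function field of the inputs of length $n$, and let $\Delta$ contain all partial derivatives, so that $C=\mathbb R$. Let $\mathcal N$ be spanned by the activation forms of all gates at all positions. Then $\dim\mathcal N\le mn$. Put $\overline\Omega=\Omega_{F/\mathbb R}/\mathcal N$.

Permutations of the tokens act on $F$ and on $\overline\Omega$. They permute the entries of every gate.

**Lemma 6.** *Let a matrix over $F$ have one block of rows for each position, and suppose that permuting the tokens permutes the blocks accordingly. The nullity of the submatrix on $j$ positions depends only on $j$. It decreases strictly with $j$ until it equals the nullity of the whole matrix. In particular, any $b$ positions detect all linear relations among $b$ gates.*

*Proof.* The first claim holds by symmetry. If adding one block to $j$ blocks leaves the nullity unchanged, then by symmetry so does adding any other block. ∎

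Let $\Gamma$ be the group of $n\times n$ matrices generated by the kernels and their transposes. Its rank is at most $m$.

**Lemma 7.** *If $\gamma^{(ij)}\in\Gamma$ and $\sum_{3\le i<j\le n}\gamma^{(ij)}_{ij}\in\mathbb R$, then all $\gamma^{(ij)}$ are zero.*

*Proof.* Fix $i<j$ and put $\gamma=\gamma^{(ij)}$. Apply the operator $(\mathrm{id}-(1\,i))(\mathrm{id}-(2\,j))$, built from two transpositions. It kills the constant and every other term, and leaves
$$\gamma_{ij}-\gamma_{1j}-\gamma_{i2}+\gamma_{12}=0 .$$
Write $\gamma_{ij}=u(i)^\top Gu(j)$, where $u$ lists the centered gates and $G$ is an integer matrix. By symmetry,
$$(u(i)-u(i'))^\top G\,(u(j)-u(j'))=0$$
for all distinct $i,i',j,j'$.

Let $I$ be any set of $m+1$ positions. By Lemma 6 applied to $(1,u)$, every $u(j)$ is an affine combination of the $u(i)$ with $i\in I$. So is their mean, which is $0$. Hence the differences within $I$ span every $u(j)$. Using two disjoint such sets gives $\gamma=0$. ∎

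For a kernel gate $y_l$ with kernel $B^l$ and value $v_l$, put
$$\eta_l(i)=\sum_je^{B^l_{ij}}v_l(j)\,\omega(B^l_{ij}).$$
Then $n\,dy_l(i)-\eta_l(i)$ is a combination of differentials of earlier gates.

**Lemma 8.** *Let $y_1,\dots,y_t$ be kernel gates with nonzero kernels. Suppose that the values of those with any given kernel are linearly independent over $F$. If $\sum_{l,i}\alpha_l(i)\eta_l(i)$ lies in the span of the input differentials in $\overline\Omega$, then*
$$\alpha_t\in\operatorname{span}_F\{v_l:\ l<t,\ B^l=(B^t)^\top\}.$$

*Proof.* Pairing with the partial derivatives shows that the input differentials have coefficient zero. Thus
$$\sum_{l,i}\alpha_l(i)\eta_l(i)\in\mathcal N.\tag{3}$$
For each nonzero kernel or transposed kernel $\beta$, define the matrix
$$M^\beta=\sum_{l:\,B^l=\beta}\alpha_lv_l^\top+\sum_{l:\,B^l=\beta^\top}v_l\alpha_l^\top .$$
Apart from its diagonal terms, the sum in (3) equals $\sum_{i<j}\sum_\beta M^\beta_{ij}e^{\beta_{ij}}\omega(\beta_{ij})$.

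Apply Lemma 5 with the pairs $3\le i<j\le n$ as slots and with $Z=\varnothing$. Let $L$ be generated by all entries of the centered gates and the $v_l$. Enlarge $\mathcal N$ by the forms $\omega(\gamma_{ij})$ with $i=j$ or $\{i,j\}\cap\{1,2\}\neq\varnothing$, which adds at most $3mn$ to its dimension. We can take $h=4mn$, and Lemma 7 gives (1).

There are $\binom{n-2}2>20mn$ slots. So at some pair $(i,j)$, every solution of (3) has $M^\beta_{ij}=0$ for all $\beta$. The solution space of (3) is invariant under permutations, so the same holds at every pair $i\ne j$.

The diagonal vanishes too. Given $i$, choose disjoint sets $J,J'$ of $m$ positions that avoid $i$. By Lemma 6, there are vectors $z,z'$ supported on $J\cup\{i\}$ and $J'\cup\{i\}$, respectively, such that:

- $z(i)=z'(i)=1$;
- $v_l^\top z=0$ whenever $B^l=\beta$;
- $v_l^\top z'=0$ whenever $B^l=\beta^\top$.

Then $M^\beta_{ii}=z'^\top M^\beta z=0$.

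Finally, let $\beta=B^t$. Choose $z$ with $v_t^\top z=1$ and with $v_l^\top z=0$ for the other $l$ that have kernel $\beta$. From $M^\beta z=0$ we get
$$\alpha_t=-\sum_{l:\,B^l=\beta^\top}(\alpha_l^\top z)\,v_l .$$
The index $t$ occurs in this sum only if $\beta=\beta^\top$. In that case, multiplying by $z^\top$ gives $2\alpha_t^\top z=0$, so its term is zero. ∎

### 5.2 Proof of Theorem 1

For the lower bound, take one head of width $2b$ with $q=k=0$ and $v=(x,x^2,\dots,x^{2b})$. It computes the moments $\mu_1,\dots,\mu_{2b}$ of the tokens. With $\mu_0=1$, the determinant $\det(\mu_{i+j})_{0\le i,j\le b}$ vanishes exactly when there are at most $b$ distinct tokens.

For the upper bound, fix a multiple $N\ge2n$ of $n$. Repeating an input of length $n$ periodically gives a *repeated* input of length $N$, on which every gate is repeated in the same way.

We process the gates in topological order, starting with the inputs, and declare some of them *free*. Let $\xi=(\xi_a)$ list the inputs and the free gates with nonzero kernel. Let $c$ list the free means, viewed as scalars. Put $\pi=(\xi(1),\dots,\xi(2m),c)$.

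We keep a list of *constraints*. These are polynomials $\rho$ in the gates that satisfy $\sum_i\rho(i)=0$ at both lengths $n$ and $N$. There are two kinds:

- the constraint $v-c'$, for each free mean $c'$ with value $v$;
- the constraint $\rho_{ll'}=v_ly_{l'}-v_{l'}y_l$, for free gates $y_l,y_{l'}$ with $l<l'$ and $B^l=(B^{l'})^\top\ne0$.

**The invariants.** For the gates processed so far, we maintain the following.

- **(a)** Each gate $g$ has an expression $\hat g$ such that $g(i)=\hat g(\xi(i),\pi)$ for all $i$, at both lengths.
- **(b)** In $\overline\Omega$, we have $dg(i)\equiv\sum_ag_a(i)\,d\xi_a(i)$ modulo $\operatorname{span}dc$, for some $g_a(i)\in F$.
- **(c)** The forms $dc$ and $d\xi_a(i)$ with $i\le4m$ are linearly independent in $\overline\Omega$.
- **(d)** Every linear relation in $\overline\Omega$ among $dc$ and all the $d\xi_a(i)$ is a combination of the relations $\sum_id\rho(i)=0$, expanded by (b).

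We also maintain that the values of the free gates with any given nonzero kernel are linearly independent over $F$. The inputs satisfy (c) and (d), by pairing with the partial derivatives.

A *marked expression* is a rational function of the expressions $\hat g(\xi^{(i)},\pi)$ with $i\le4m$, whose denominator is not identically zero at length $n$. Here $\xi^{(i)}$ is a tuple of variables standing for $\xi(i)$. It is a *reference expression* if only indices $i\le2m$ occur. Repeated inputs show that the denominators are also nonzero at length $N$.

Each $\hat g$ will be a variable, or the gate's own arithmetic operation or activation applied to earlier expressions, or a linear combination of $1$ and earlier expressions with reference expressions as coefficients. By induction, both classes of expressions are closed under partial derivatives. The chain rule holds for them in $\overline\Omega$, because we divided out the activation forms.

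**Claim 9.** *Suppose that a marked expression vanishes at length $n$. Let $x^*$ be an input of length $n$ at which none of the denominators vanish. Then the expression is identically zero near the point $(\xi(1),\dots,\xi(4m),c)$ computed from $x^*$, and it vanishes at length $N$.*

By the chain rule and (c), all first partial derivatives of the expression vanish at length $n$. Iterating, its whole Taylor series at the given point is zero. It therefore vanishes on inputs of length $N$ near the repetition of $x^*$, and then everywhere by analyticity. This proves the claim.

**Claim 10.** *If the value of a reference expression is invariant under permutations at length $n$, then its differential lies in $\operatorname{span}dc$.*

The differential involves only $dc$ and the positions $1,\dots,2m$. By invariance, it also involves only $dc$ and the positions $2m+1,\dots,4m$. The claim follows from (c).

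**The induction step.** Constants, arithmetic gates and activations clearly preserve the invariants. So consider a kernel gate $y$ with kernel $B$ and value $v$.

Each of the identities $B=0$, $B=B^l$ and $B=(B^l)^\top$ is determined by the entries $(1,1)$ and $(1,2)$. By Claim 9, it holds at length $N$ if it holds at length $n$. We distinguish three cases at length $n$.

*Case 1: $B\ne0$, and $v=\sum_l\mu_lv_l$ with $\mu_l\in F$, summed over the earlier free gates with kernel $B$.*

The $\mu_l$ are unique, hence invariant under permutations. By Lemma 6 and Cramer's rule, they are values of reference expressions. Claim 9 gives $v(i)=\sum_l\mu_lv_l(i)$ at length $N$ for $i\le2m+1$. Permuting the positions beyond $2m$ gives it for all $i$. Thus $y=\sum_l\mu_ly_l$ at both lengths. This gives (a), and Claim 10 gives (b).

*Case 2: $B\neq0$, and there is no such relation.*

Declare $y$ free. Let $U$ be the span of the values of the earlier free gates with kernel $B^\top$.

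By induction, the differentials of the earlier gates span the same space as the input differentials and the forms $\eta_l(i)$ of the earlier free gates. Suppose that $\sum_i\alpha(i)\,dy(i)$ lies in this space. Then Lemma 8 gives $\alpha\in U$.

In the relation given by a new constraint $v_ly-vy_l$, the coefficient of $dy(i)$ is $v_l(i)$. Subtracting such relations removes all terms $dy(i)$, which proves (d). If $\alpha\in U$ is supported on $[4m]$, then it vanishes at $m$ positions, so $\alpha=0$ by Lemma 6. This proves (c).

*Case 3: $B=0$, so that $y$ is the mean of $v$.*

For a polynomial $g$ in the earlier gates, let $\nabla g$ be the column $(g_a(i))_{a,i}$. By (c) and symmetry, its entries are unique and are permuted with the tokens. We first show that any $2m$ positions detect all linear relations among $\nabla v$ and the columns $\nabla\rho$.

The columns $\nabla\rho_{ll'}$ are independent on any $m$ positions. Indeed, take a nontrivial combination with coefficients $\mu_{ll'}$, and let $l'$ be the largest second index that occurs. Its entry at the variable $y_{l'}$ and position $i$ is $\sum_l\mu_{ll'}v_l(i)$. By Lemma 6, this cannot vanish at $m$ positions. There are at most $m$ other columns, so the nullity on $m$ positions is at most $m$. Lemma 6 now gives the assertion.

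Suppose first that $\nabla v$ is not in the span of the $\nabla\rho$. Declare $y$ free. Its constraint eliminates $dy$ from any relation, which proves (d). If (c) failed, then $\sum_idv(i)$ would be a combination of the earlier $dc$ and the $d\xi_a(i)$ with $i\le4m$. By the previous instance of (d), $\nabla v$ would agree with a combination of the $\nabla\rho$ at all positions $i>4m$. There are at least $2m$ such positions, so this is a contradiction.

Suppose instead that $\nabla v=\sum_\rho\mu_\rho\nabla\rho$, summed over a maximal independent set of columns. For $i\le2m$, the entries of these columns are partial derivatives of reference expressions. So Cramer's rule gives reference expressions $\hat\mu_\rho$ for the $\mu_\rho$. Put
$$\hat H(\xi,\pi)=\hat v(\xi,\pi)-\sum_\rho\hat\mu_\rho(\pi)\,\hat\rho(\xi,\pi),\qquad H(i)=\hat H(\xi(i),\pi).$$

Let $i_0=2m+1$. At length $n$, every $\partial\hat H/\partial\xi_a$ vanishes at position $i_0$. By Claim 9, $\hat H$ does not depend on $\xi$ near the point $(\xi(i_0),\pi)$ computed from a generic input $x^*$. On inputs of length $N$ near the repetition of $x^*$, both $(\xi(i_0),\pi)$ and $(\xi(i_0+n),\pi)$ are near that point. Hence $H(i_0)=H(i_0+n)$ there, and therefore identically.

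By symmetry, $H(i)$ is the same for all $i>2m$ at length $N$. Restricting to repeated inputs shows that $H(i)$ is the same for all $i$ at length $n$. Claim 9 then gives $H(i)=H(i_0)$ for $i\le2m$ at length $N$ as well.

Every constraint has mean zero, so averaging gives $y=H(1)$ at both lengths. This is a reference expression with an invariant value, which gives (a) and, by Claim 10, (b).

**Conclusion.** If the output vanishes at length $n$, then it vanishes at length $N$ by Claim 9 and symmetry. Given any length $n'$, take $N=2nn'$ and repeat the inputs of length $n'$. ∎

### 5.3 Proof of Theorem 2

By nondegeneracy and analyticity, all centered kernels are nonzero for a dense set of choices of the weights and $x(1)$. By continuity, it suffices to treat one such choice.

Let $F_i$ be the function field of $x(2),\dots,x(i)$. At position $i\ge2$, let $\Delta$ consist of the derivatives in $x(i)$, so that $C=F_{i-1}$. Let $\mathcal N_i$ be spanned by the activation forms at position $i$.

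View each gate as a sequence $(g(i))_{i\ge1}$. Let $V_t$ be the real algebra generated by the gates of depth at most $t$, and put $i_t=1+11mt$. By induction on $t$, we find a list $\xi$ of *free* gates, consisting of the inputs and some kernel gates, such that:

- **(a)** each gate $g$ of depth at most $t$ satisfies $g(i)=\hat g(\xi(i))$ for all $i$, where $\hat g$ uses only arithmetic and the circuit's activation gates;
- **(b)** for $i>i_t$, the forms $d\xi_a(i)$ are linearly independent in $\Omega_{F_i/F_{i-1}}/\mathcal N_i$.

These two statements imply a third.

- **(c)** If $f_1,\dots,f_b\in V_t$ are linearly independent over $\mathbb R$ and $i>i_t$, then $f_1(i),\dots,f_b(i)$ are linearly independent over $F_{i-1}$.

To see this, suppose that $\sum_u\mu_uf_u(i)=0$ with $\mu_u\in F_{i-1}$ not all zero. By (b) and repeated differentiation, $\sum_u\mu_u\hat f_u$ has all its derivatives in $\xi$ equal to zero at $\xi(i)$. Evaluate at an input where the $\mu_u$ are defined and not all zero. This gives a nontrivial real combination of the $\hat f_u$ that vanishes on a connected component of their domain.

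For each $j$, the values taken by $\xi(j)$ form a connected set. This set contains $\xi(1)$, as the constant input shows. So the component contains all values of all $\xi(j)$, and the sequences $f_u$ are dependent over $\mathbb R$. This proves (c).

**The induction step.** For $t=0$, take the inputs. Now assume (a)–(c) for $t$.

Regard the kernels of depth at most $t+1$ as nonzero tensors $\sum\tilde q\otimes\tilde k\in V_t\otimes_{\mathbb R}V_t$, and let $\Gamma$ be the group they generate. For each kernel, extend the free gates to a maximal family whose values are linearly independent over $\mathbb R$. The other kernel gates are real combinations of free ones, which gives (a).

Fix $i>i_{t+1}$. For each free kernel gate $y_l$, put
$$\eta_l=\sum_{j\le i}e^{B^l_{ij}}v_l(j)\,\omega(B^l_{ij}).$$
Modulo $\mathcal N_i$, the form $i\,dy_l(i)-\eta_l$ is a combination of differentials of free gates of smaller depth. Pairing with $\Delta$ removes the input differentials from any relation. So (b) follows if $\sum_l\alpha_l\eta_l\in\mathcal N_i$ forces $\alpha=0$.

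Apply Lemma 5 with the following data:

- the slots are the columns $j$ with $i_t<j<i$, and $M_{j,\beta}=\sum_{l:\,B^l=\beta}\alpha_lv_l(j)$;
- $Z$ consists of the $\gamma_{ij}$ with $j\le i_t$ and $\gamma$ in a basis of $\Gamma$;
- $L$ is generated over $F_{i-1}$ by the centered queries at position $i$;
- $\mathcal N$ is $\mathcal N_i$ enlarged by the forms $\omega(\gamma_{ii})$, and $h=2m$.

To check (1), suppose that $\sum_{j'\le j}\gamma^{(j')}_{ij'}\in F_{i-1}$, where $i_t<j<i$ and $\gamma^{(j)}\ne0$. Write $\gamma^{(j')}=\sum_uf_u\otimes\kappa_{u,j'}$, where the $f_u$ form a real basis of the span of the centered queries.

The sequences $f_u$ and $\kappa_{u,j'}$ vanish at position $1$. So $1$ and the $f_u$ are independent, and (c) at position $i$ gives $\sum_{j'\le j}\kappa_{u,j'}(j')=0$ for every $u$. Choose $u$ with $\kappa_{u,j}\ne0$. Then $\kappa_{u,j}(j)\in F_{j-1}$, which contradicts (c) for the pair $1,\kappa_{u,j}$ at position $j$.

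There are at least $11m$ slots. So Lemma 5 gives $m$ columns $j$ at which every $M_{j,\beta}(\alpha)$ is zero.

For each $\beta$, the matrix $(v_l(j))$ on these columns has full row rank. Indeed, add the columns in increasing order. Before column $j$ is added, any row dependence can be chosen over $F_{j-1}$, and by (c) it fails at column $j$. Hence $\alpha=0$, which completes the induction.

Finally, $n\ge35\sigma D>i_D$. If the output vanishes at position $n$, then (c) shows that it is the zero sequence. ∎

## 6 Algorithm for Identity Testing

We now prove Theorem 3. By Theorems 1 and 2, it suffices to test the last output at length $150\sigma$ or $35\sigma D$, respectively. Unrolling at that length gives an ordinary circuit of polynomial size $s$. It has constants $0,\pm1$, binary additions and multiplications, inversions and exponentials, and it is defined on all real inputs.

Let $x$ denote all its variables, including the weights. Let $y_j=e^{a_j}$, for $j\le t$, be its exponentials in topological order. A *relation* is an integer vector $\lambda$ such that $\sum_j\lambda_ja_j$ is the zero function.

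### 6.1 A Criterion for Vanishing

**Lemma 11.** *Assume Schanuel's conjecture. The functions $e^a$, for distinct $a$ in the $\mathbb Q$-span of the $a_j$, are linearly independent over $\mathbb Q(x)$.*

*Proof.* Choose a basis of the span that consists of constants $b=(b_i)$ and functions $a'=(a'_i)$ that are independent modulo constants. Every element of the span is algebraic over $\mathbb Q(x,e^b,e^{a'})$.

Let $\varrho$ be the Jacobian rank of $a'$. Theorem 4 gives $\operatorname{trdeg}_{\mathbb R}\mathbb R(a',e^{a'})\ge|a'|+\varrho$. Choose $|x|-\varrho$ coordinates that complete the Jacobian to full rank. There are derivations dual to them that kill $a'$ and $e^{a'}$, so these coordinates are algebraically independent over that field.

It follows that $x$ and $e^{a'}$ are algebraically independent over $\mathbb R$. The real numbers $b_i$ are therefore algebraic over $\mathbb Q(e^b)$. By Schanuel's conjecture, the $e^{b_i}$ are algebraically independent. So $x,e^b,e^{a'}$ are algebraically independent over $\mathbb Q$, and the lemma follows. ∎

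### 6.2 The Test

Replace each $y_j$ by a variable $Y_j$, and compute every gate as a pair consisting of a numerator and a denominator. These are integer polynomials of degree at most $2^s$, with coefficients of size $2^{2^{O(s)}}$. The denominators do not vanish at $Y=y(x)$.

For $\lambda\in\mathbb Z^j$, let $Q_\lambda$ be the numerator of $\sum_{i\le j}\lambda_ia_i$ over the product of the denominators. It involves only $x$ and $Y_1,\dots,Y_{j-1}$. Its degree is at most $K=s2^s$, regardless of $\lambda$. Put $K'=s2^sK$.

An integer matrix $E$ defines a substitution $Y_i=\prod_uT_u^{E_{iu}}$. A *sample* for $E$ consists of a random prime $p$ with $s^{O(1)}$ bits, random $x$ in $\mathbb F_p$, and random $T$ in $\mathbb F_p^*$. If prime generation fails, or a needed denominator vanishes, the algorithm accepts.

Start with the empty matrix $E_0$. For $j=1,\dots,t$, do the following.

1. Take a fresh sample for $E_{j-1}$, and compute the residues $\bar a_1,\dots,\bar a_j\in\mathbb F_p$.
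2. Apply LLL to the lattice $\{\lambda\in\mathbb Z^j:\sum_i\lambda_i\bar a_i=0\}$. Keep the basis vectors of length at most $K'$.
3. Let $E_j$ be an integer matrix with $j$ rows whose left kernel over $\mathbb Q$ is the span of these vectors.

Finally, take a fresh sample for $E_t$, and accept if and only if the output is zero.

By Cramer's rule, the entries of $E_j$ can be bounded by $(sK')^s$. This bound does not grow with $j$, so the running time is polynomial. Let $\mathcal K_j$ be the integer left kernel of $E_j$. A polynomial vanishes under the substitution $E_j$ exactly when its coefficients in $\mathbb Z[x]$ sum to zero on each coset of $\mathcal K_j$.

**Proof of Completeness.** We show by induction that $\mathcal K_j$ contains every relation in $\mathbb Z^j$ with entries at most $K$ in absolute value.

Assume this for $j-1$. Let $Q$ be a polynomial of degree at most $K$ in $x,Y_1,\dots,Y_{j-1}$ that vanishes at $Y=y(x)$. By Lemma 11, its coefficients sum to zero on each coset of the lattice of relations. Two exponents of $Q$ in the same coset differ by an element of $\mathcal K_{j-1}$. So $Q$ vanishes under $E_{j-1}$.

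Apply this to $Q_\lambda$ for a relation $\lambda$ with entries bounded by $K$. Then $\lambda$ lies in the lattice of step 2. By the LLL guarantee, it lies in the span of the retained vectors. This completes the induction. The same argument, applied to the numerator of the output, shows that a zero circuit is always accepted.

**Proof of Soundness.** We show that, with high probability, every $\mathcal K_j$ consists of relations.

Suppose that this holds for $j-1$. Then any polynomial that vanishes under $E_{j-1}$ also vanishes at $Y=y(x)$. So the denominators remain nonzero under $E_{j-1}$. The same is true of $Q_\lambda$ for every non-relation $\lambda$ of length at most $K'$.

There are $2^{\operatorname{poly}(s)}$ such Laurent polynomials. Their degrees are $2^{\operatorname{poly}(s)}$, and each has a nonzero coefficient with at most $2^{\operatorname{poly}(s)}$ prime factors. Take the bit length of $p$ to be a sufficiently large polynomial in $s$. By the Schwartz–Zippel lemma [Sch80] and a union bound, they are then all nonzero on the sample, except with probability $1/(6s+6)$. In that event, every retained vector is a relation, and so is every element of $\mathcal K_j$.

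If the output is not identically zero, the same reasoning shows that it is nonzero on the final sample, except with probability $1/(6s+6)$. Prime generation can be made to fail with total probability at most $1/6$. The algorithm therefore rejects with probability at least $2/3$. ∎
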